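\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\z}{\mathfrak{z}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Semiprimitivity and primeness of enveloping algebras]{Semiprimitivity and primeness of enveloping algebras of Lie superalgebras of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B35, 16N20, 16N60; Secondary 16S30, 17B65}
\keywords{Infinite dimensional Lie superalgebras, enveloping algebras, Jacobson radical, prime rings}

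\begin{abstract}
Let $L=L_0\oplus L_1$ be a Lie superalgebra of any dimension over a field of characteristic zero. The bracket of odd elements defines a symmetric bilinear form over the field of fractions of the symmetric algebra of $L_0$.

We show that the enveloping algebra $U(L)$ is semiprimitive if and only if this form is nondegenerate. We also show that $U(L)$ is prime, or equivalently semiprime, if and only if no nonzero vector in the radical of the form is supported on a finite dimensional $L_0$-submodule of $L_1$.
\end{abstract}

\maketitle

\section*{Introduction}

Two of the oldest questions about a group algebra ask when it is prime and when it is semiprimitive. Connell answered the first in terms of finite normal subgroups \cite{Connell}. The second is much harder, see \cite{Passman}. Neither question is interesting for the enveloping algebra of a Lie algebra, which is always a semiprimitive domain. Both reappear for a Lie superalgebra $L=L_0\oplus L_1$, because an odd element $e$ with $[e,e]=0$ is nilpotent in $U(L)$.

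Suppose that the ground field has characteristic zero and that $L$ is finite dimensional, and let $e_1,\dots,e_n$ be a basis of $L_1$. In 1990, Bell proved that $U(L)$ is prime whenever $\det([e_i,e_j])$ is a nonzero element of the symmetric algebra $S(L_0)$ \cite{Bell}. This condition has been checked for many simple superalgebras \cite{Bell,WilsonCartan,WilsonHam}. It fails for the superalgebras $b(n)$, whose enveloping algebras were shown by Kirkman and Kuzmanovich not to be semiprime \cite{KK}. It also fails for $W(n)$ when $n\geq5$ is odd \cite{WPW}. Whether it is necessary was left open in these works.

Less is known in infinite dimension. The $\Delta$-methods of Bergen and Passman \cite{BP} and of Wilson \cite{WilsonDelta} reduce primeness and semiprimeness to the study of the $L$-stable ideals of $U(H)$, where $H$ runs over the finite dimensional ideals of $L$. They do not tell when such an $L$-stable ideal can be nonzero and nilpotent. Moreover, the Jacobson radical is not controlled by the finite dimensional ideals, even if $L$ is generated by two elements.

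The purpose of this paper is to answer both questions for every Lie superalgebra in characteristic zero. Call a subspace $M$ of $L_1$ \emph{singular} if there are linearly independent $e_1,\dots,e_p\in M$ and $s_1,\dots,s_p\in S(L_0)$, not all zero, such that
$$s_1[e_1,b]+\dots+s_p[e_p,b]=0\quad\text{in $S(L_0)$, for all } b\in L_1.$$
We prove that \emph{$U(L)$ is semiprimitive if and only if $L_1$ is not singular}, and that otherwise $U(L)$ has a nonzero locally nilpotent ideal (Theorem~\ref{theo:semiprimitive}). We also prove that \emph{$U(L)$ is prime if and only if no finite dimensional $L_0$-submodule of $L_1$ is singular}, and that otherwise $U(L)$ has a nonzero nilpotent ideal (Theorem~\ref{theo:prime}). The two conditions differ in general. In finite dimension both reduce to Bell's.

The main work lies in constructing the ideals. A singular subspace gives an obvious nil ideal in a graded algebra associated with $U(L)$, but there is no formal reason for this ideal to lift.

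\medskip

Section~\ref{sec:prelim} introduces the graded algebra, a lemma in the spirit of \cite{BP}, and some algebras of power series. The latter are a variant of the completions used by Cohn \cite{Cohn} and Lichtman \cite{Lichtman} to embed enveloping algebras in division rings.

In Section~\ref{sec:finite}, we obtain an $L$-stable nilpotent ideal from a finite dimensional singular submodule. The ideal is first found in an algebra of series. For this we use the differentials defined by odd elements of square zero, as in the work of Duflo and Serganova \cite{DS}. We then descend to the enveloping algebra by means of a version of Gorelik's ghost element \cite{Gorelik}.

In Section~\ref{sec:infinite}, we suppose that $L_1$ is singular but that none of its finite dimensional submodules is. There are then no nonzero nilpotent ideals, and a different construction produces a locally nilpotent one.

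The two criteria are proved in Section~\ref{sec:criteria}, and Section~\ref{sec:comments} contains examples and comments.

\bigskip

Throughout, $k$ is a field of characteristic zero, and unadorned tensor products are over $k$. In an associative superalgebra, $[a,b]$ is the supercommutator, and \emph{graded} means $\mathbb{Z}/2$-graded. Tensor products of superalgebras follow the sign rule. Ideals of Lie superalgebras are graded. The words \emph{prime}, \emph{semiprime} and \emph{semiprimitive} have their usual ungraded meaning. We abbreviate Poincar\'e--Birkhoff--Witt to PBW.

\section{Preliminaries}\label{sec:prelim}

\subsection{The odd form and its Clifford algebra}

Let $L$ be a Lie superalgebra and let $K=K_L$ be the field of fractions of $S(L_0)$. The bracket $L_1\times L_1\to L_0\subseteq K$ extends to a symmetric $K$-bilinear form $\langle\ ,\ \rangle$ on $K\otimes L_1$. Denote its radical by $R$. Thus $M$ is singular exactly when $R\cap(K\otimes M)\neq0$.

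Filter $U(L)$ by giving degree $1$ to $L_1$ and degree $2$ to $L_0$, as in \cite{Bell}. By the PBW Theorem, $\gr U(L)$ is free over its central subalgebra $S(L_0)$, and
$$\Cl(L)=K\otimes_{S(L_0)}\gr U(L)$$
is the Clifford algebra of $K\otimes L_1$, with relations $vw+wv=\langle v,w\rangle$. The adjoint action of $L_0$ induces an action by derivations on $\Cl(L)$, which preserves $K$ and $R$. If $I$ is any ideal of $U(L)$, then $K\cdot\gr I$ is an $L_0$-stable graded ideal of $\Cl(L)$.

The \emph{support} of a subset $Y$ of $K\otimes L_1$ is the least subspace $M$ of $L_1$ such that $Y\subseteq K\otimes M$.

\begin{lem}\label{lem:form}
The following assertions hold.
\begin{enumerate}[\rm(1)]
\item Every nonzero graded ideal of $\Cl(L)$ contains a nonzero element of the exterior algebra $\Lambda R\subseteq\Cl(L)$.
\item If $M$ is the support of an element of $R$, then $[M,L_1]$ is finite dimensional.
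\item The support of an $L_0$-stable $K$-subspace of $K\otimes L_1$ is an $L_0$-submodule.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Identify $\Cl(L)$ with $\Lambda(K\otimes L_1)$ by antisymmetrization. Then $[v,\cdot\,]$ is the contraction with $\langle v,\cdot\,\rangle$. Since contractions lower the degree, the ideal contains a nonzero element killed by all of them. Such an element lies in $\Lambda R$.

(2) Write the element as $\sum y_i\otimes e_i$, where both the $y_i$ and the $e_i$ are $k$-linearly independent. The $e_i$ span $M$. Choose a finite dimensional $E\subseteq L_0$ such that the $y_i$ are rational functions of $E$. A linear form $\ell$ on $L_0$ that vanishes on $E$ extends to a derivation of $K$ that kills the $y_i$. Applying it to $\sum y_i[e_i,b]=0$ gives $\sum y_i\ell([e_i,b])=0$. Hence $[e_i,b]\in E$ for all $i$ and all $b\in L_1$.

(3) Let $M$ be the support, let $y=\sum y_i\otimes e_i$ be an element of the subspace written as in (2), and let $x\in L_0$. From $x\cdot y\in K\otimes M$ we get $\sum y_i\otimes[x,e_i]\in K\otimes M$. So $[x,e_i]\in M$.
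\end{proof}

\subsection{Generic translates}

Let $F$ be an extension field of $k$, and give $O_F=\Hom_k(U(L_0),F)$ the convolution product. By the PBW Theorem, $O_F$ is a ring of formal power series, possibly in infinitely many variables. It is a commutative domain, and $f$ is a unit if $f(1)\neq0$. For $x\in L_0$, the rule $(d_xf)(u)=f(xu)$ defines a derivation of $O_F$. The common kernel of the $d_x$ is $F$, and a nonzero ideal stable under all of them contains a unit.

For an $L_0$-module $P$, let $P^{\rm fin}$ be the sum of its finite dimensional submodules. For $p\in P$, let $\gamma(p)$ be the element $u\mapsto1\otimes u\cdot p$ of the $O_F$-module $\Hom_k(U(L_0),F\otimes P)$.

\begin{lem}\label{lem:translate}
Let $v=\sum f_a\otimes p_a\in O_F\otimes P$. Suppose that $\sum f_a\gamma(p_a)$ takes its values in $F\otimes P'$ for some finite dimensional subspace $P'$ of $P$. Then $v\in O_F\otimes P^{\rm fin}$.
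\end{lem}

\begin{proof}
We may suppose that the $p_a$ are linearly independent modulo $P^{\rm fin}$, and we must show that all $f_a$ vanish. The tuples $(f_a)$ that satisfy the hypothesis, for some $P'$, form an $O_F$-module. This module is stable under the $d_x$. Indeed, if $\varphi=\sum f_a\gamma(p_a)$, then $\sum(d_xf_a)\gamma(p_a)$ is the map $u\mapsto\varphi(xu)-x\cdot\varphi(u)$.

Suppose that the module is nonzero, and consider its tuples supported on a fixed minimal nonempty set of indices. Their entries at one of these indices form a nonzero ideal stable under the $d_x$. So one such tuple has an entry equal to $1$. By minimality it is killed by all $d_x$, and hence its entries lie in $F$. Applying a $k$-linear projection $F\to k$, we find a nontrivial $k$-linear combination of the $p_a$ in $P^{\rm fin}$, a contradiction.
\end{proof}

\begin{coro}\label{coro:translate}
Let $W,P,X$ be $L_0$-modules, with $W$ generated by a subspace $M$. Let $\Phi\colon W\otimes W\to P\otimes X$ be a homomorphism such that
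$$\Phi(M\otimes W)+\Phi(W\otimes M)\subseteq P'\otimes X$$
for a finite dimensional subspace $P'$ of $P$. Then $\Phi(W\otimes W)\subseteq P''\otimes X$ for a finite dimensional submodule $P''$ of $P$.
\end{coro}

\begin{proof}
Let $u\mapsto u^*$ be the antipode of $U(L_0)$. For $e,e'\in M$, put $v(u)=\Phi(u^*e\otimes e')\in P'\otimes X$. In Sweedler's notation,
$$\sum(u_{(1)}\otimes1)\,v(u_{(2)})=\sum(1\otimes u_{(1)}^*)\,\Phi(e\otimes u_{(2)}e')\in P'\otimes X.$$
Compose with an arbitrary linear form on $X$ and apply Lemma~\ref{lem:translate} with $F=k$. This gives $\Phi(W\otimes M)\subseteq(P'\cap P^{\rm fin})\otimes X$. As $W\otimes M$ generates the module $W\otimes W$, we can take for $P''$ the submodule generated by $P'\cap P^{\rm fin}$.
\end{proof}

\subsection{Algebras of series}\label{subsec:series}

Let $G$ be a finite dimensional Lie superalgebra, with bases $\{x_l\}$ of $G_0$ and $\{e_a\}$ of $G_1$. Symmetrization is an isomorphism of adjoint $G$-modules
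$$\operatorname{sym}\colon S(G_0)\otimes\Lambda G_1\to U(G).$$
Give weight $2$ to the $x_l$ and weight $1$ to the $e_a$. The product of $U(G)$ corresponds to a product $\sum_{j\geq0}C_j(f,g)$, where $C_j$ lowers the weight by $2j$ and $C_0$ is the Clifford product. By the Baker--Campbell--Hausdorff formula, each $C_j$ is a bidifferential operator with polynomial coefficients, compare \cite{Gutt}. It has finite order: each of its terms involves $j$ brackets with an even argument and at most $\dim G_1$ brackets of two odd arguments.

Let $E$ be a commutative $S(G_0)$-algebra with commuting derivations extending the $\partial/\partial x_l$. Define
$$A(G,E)=(E\otimes\Lambda G_1)[[t]],\qquad fg=\sum_{j\geq0}t^{2j}C_j(f,g).$$
An identity between polydifferential operators with polynomial coefficients holds over $E$ as soon as it holds on polynomials. Therefore $A(G,E)$ is an associative superalgebra, and for $x\in G_0$ and $b\in G_1$ we have
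\begin{equation}\label{eq:ad}
[x,f]=t^2\,x\cdot f,\qquad
[b,f]=\sum_a[b,e_a]\frac{\partial f}{\partial e_a}+t^2\sum_l[b,x_l]\frac{\partial f}{\partial x_l}.
\end{equation}
Here the right hand sides are computed in the supercommutative algebra, and $x\cdot f$ is the adjoint action. If $S(G_0)\subseteq E$, then $x\mapsto t^{-2}x$, $b\mapsto t^{-1}b$ defines an embedding of $U(G)$ in $A(G,E)[t^{-1}]$.

We shall need one fact about Lie algebras. It goes back to Dixmier, Duflo and Vergne \cite{DDV}, and we recall the argument.

\begin{lem}\label{lem:modular}
Let $\mathfrak h$ be a finite dimensional Lie algebra and let $\delta(x)=\operatorname{tr}\ad x$. The division ring of fractions of $U(\mathfrak h)$ contains an element $z\neq0$ such that $[x,z]=-\delta(x)z$ for all $x\in\mathfrak h$.
\end{lem}

\begin{proof}
It suffices to find a nonzero rational function $p/q$ on $\mathfrak h^*$ of weight $-\delta$. Indeed, if $p$ and $q$ are coprime they are eigenvectors of $\mathfrak h$, and we take $z=\operatorname{sym}(p)\operatorname{sym}(q)^{-1}$. The condition on $p/q$ is linear, so we may suppose that $k$ is algebraically closed.

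Let $\mathbf G$ be the least algebraic group of automorphisms of $\mathfrak h$ whose Lie algebra $\mathfrak g$ contains $\ad\mathfrak h$. It is connected and $[\mathfrak g,\mathfrak g]\subseteq\ad\mathfrak h$. The stabilizer of a general $\xi\in\mathfrak h^*$ preserves a symplectic form on $\mathfrak h\xi$ and acts trivially on $\mathfrak g\xi/\mathfrak h\xi$. It also acts trivially on $\mathfrak h^*/\mathfrak g\xi$, whose dual is spanned by differentials of rational invariants, by Rosenlicht's theorem. So the determinant is trivial on general stabilizers. A character with this property is the weight of a nonzero rational semi-invariant \cite[Section~3]{PV}.
\end{proof}

\section{The case of a finite dimensional singular submodule}\label{sec:finite}

Let $H$ be an ideal of a finite dimensional Lie superalgebra $G$. We look for a nonzero $G$-stable nilpotent ideal of $U(H)$.

Fix a basis $e_1,\dots,e_n$ of $H_1$ and an algebraic closure $\K$ of $K_H$. Set
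$$A=A(H,\K),\qquad Q=A[t^{-1}]\supseteq U(H),\qquad D=\K((t))\subseteq Q.$$
With the product of $Q$, the subring $D$ is a division ring containing $U(H_0)$. The algebra $\Cc=A/tA$ is the Clifford algebra of $\K\otimes H_1$, and we write $\bar a$ for the image in $\Cc$ of $a\in A$.

Let $\n$ be the radical of the form on $\K\otimes H_1$, and put $m=\dim\n$, $r=n-m$ and $\rr=\Cc\n$. Then $\rr$ is the largest nilpotent ideal of $\Cc$. The algebra $\Cc/\rr$ is graded simple, and the even part of its center is $\K$. The ideal $\rr^m$ is a minimal graded ideal, generated by $e_1\wedge\dots\wedge e_n$, and this element has annihilator $\rr$.

The ring $A$ is free of rank $2^n$ over $\K[[t]]$ on either side. If $Y$ is a left or right $D$-subspace of $Q$, let $\overline Y$ be the image of $Y\cap A$ in $\Cc$. Since $Y\cap A$ is a direct summand of $A$, we have $\dim_DY=\dim_\K\overline Y$.

\subsection{Evaluation at the generic point}

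Extend a basis $x_1,\dots,x_d$ of $H_0$ to a basis $x_1,\dots,x_{d'}$ of $G_0$. Make $\K[[X_1,\dots,X_{d'}]]$ an $S(G_0)$-algebra by sending $x_l$ to $x_l+X_l$ for $l\leq d$, and to $X_l$ for $l>d$. With the $\K$-linear derivations $\partial/\partial X_l$, we obtain $\K$-algebras
$$B_H=A(H,\K[[X_1,\dots,X_d]])\subseteq B_G=A(G,\K[[X_1,\dots,X_{d'}]]).$$
Taylor expansion $\K\to\K[[X_1,\dots,X_d]]$ induces a homomorphism of $\K$-algebras
$$\tau\colon\K\otimes A\to B_H,$$
in which the first tensor factor consists of central scalars. We record two properties of $\tau$.
\begin{enumerate}[(a)]
\item The element $\tau(\sum c_i\otimes a_i)$ is a unit of $B_H$ if $\sum c_i\bar a_i$ is a unit of $\Cc$. Indeed, the latter is its reduction modulo $t$ and the $X_l$.
\item Let $\mathfrak a$ be an ideal of $A$ and let $\mathfrak a'$ be the ideal of $B_H$ generated by $\tau(\K\otimes\mathfrak a)$. If $\mathfrak a^j\subseteq t^iA$, then $(\mathfrak a')^j\subseteq t^iB_H$. In particular, $\mathfrak a'$ is nilpotent if $\mathfrak a$ is. Indeed, the image of $\tau$ contains all polynomials, so it is dense for coefficientwise convergence. The product is continuous and $t^iB_H$ is closed.
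\end{enumerate}

For $y=\sum y_a\otimes e_a\in\K\otimes H_1$, denote by $y^\circ$ the same sum regarded as an element of $\K\otimes A$.

\begin{lem}\label{lem:nounit}
Suppose that $\sum_ay_a[e_a,b]=0$ in $\K$ for all $b\in G_1$. Then $(y^\circ)^2=0$, and there is no odd $h\in B_G[t^{-1}]$ such that $[\tau(y^\circ),h]$ is invertible.
\end{lem}

\begin{proof}
For the first assertion we argue as in \cite{DV}. Differentiate $\sum_ay_a[e_a,e_c]=0$ with respect to $x_l$, multiply by $y_c$ and sum over $c$. The terms containing a derivative of $y_a$ add up to zero. What remains is $\sum_{a,c}y_ay_c\,\partial[e_a,e_c]/\partial x_l=0$. Since this holds for all $l$, we get $2(y^\circ)^2=\sum y_ay_c\otimes[e_a,e_c]=0$.

Let $\phi\colon B_G[t^{-1}]\to\K((t))$ be the linear map that sets the $X_l$ and the odd variables equal to zero. In formula \eqref{eq:ad} for $[\tau(y^\circ),f]$, the coefficients of the first sum vanish at $X=0$ by hypothesis, and those of the second sum are odd. So $\phi([\tau(y^\circ),f])=0$ for all $f$.

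The even element $c=[\tau(y^\circ),h]$ commutes with $\tau(y^\circ)$, because $(y^\circ)^2=0$. If it were invertible, we would have $[\tau(y^\circ),hc^{-1}]=1$. But $\phi(1)=1$.
\end{proof}

\subsection{The radical of the algebra of series}

Choose an orthogonal basis of a complement of $\n$, whose elements have square $1$ in $\Cc$. It lifts to anticommuting odd elements $\psi_1,\dots,\psi_r\in A$ of square $1$. To obtain $\psi_i$, project an odd lift onto the supercentralizer of $\psi_1,\dots,\psi_{i-1}$, and multiply the result $\psi$ by the binomial series $(\psi^2)^{-1/2}$. The $\psi_i$ generate a nondegenerate Clifford algebra $\Cl_r$ over $k$. Hence
$$A=\Cl_r\otimes T,$$
where $T=T_0\oplus T_1$ is the supercentralizer of $\Cl_r$, and $T/tT=\Lambda\n$.

For $a\in A$ write $a=a_++a_-$, with $a_+\in\Cl_r\otimes T_0$ and $a_-\in\Cl_r\otimes T_1$. We use the same notation in $\K\otimes A$. Note that the image of $(e_a)_-$ in $\Cc$ is the projection of $e_a$ onto $\n$.

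Let $N$ be the ideal of $Q$ generated by $T_1$.

\begin{prop}\label{prop:radical}
We have $N^{m+1}=0$ and $\overline N=\rr$. Consequently, $N$ is the largest nilpotent ideal of $Q$, and $Q/N$ is graded simple.
\end{prop}

\begin{proof}
It suffices to prove that $T_1^{m+1}=0$. Then $\overline N$ is a nilpotent ideal containing $\n$, so it equals $\rr$, and the remaining assertions follow by reduction modulo $t$. We may suppose that $m\geq1$.

The ring $T_0$ is $t$-adically complete and $T_0/tT_0$ is artinian, so $T_0$ is noetherian. Lift a basis of $\n$ to $\eta_1,\dots,\eta_m\in T_1$. These elements generate $T_1$ as a left and as a right $T_0$-module.

Put $\bb=T_1^2$. Since $T_0/(\bb+tT_0)=\K$, each nonzero element of $T_0/\bb$ is a power of $t$ times a unit. Let $s\geq1$ be least such that $t^s\in\bb$. If there is no such $s$, read $t^s$ as $0$ in what follows. Then $\bb\cap tT_0\subseteq t\bb+t^sT_0$. As $T/tT$ is supercommutative, there are $\omega_{ij}=\omega_{ji}\in T_0$ such that
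\begin{equation}\label{eq:omega}
\eta_i\eta_j+\eta_j\eta_i\equiv t^s\omega_{ij}\pmod{t\bb}.
\end{equation}

If all $t^s\omega_{ij}$ lie in $t\bb$, reordering factors gives $T_1^{m+1}\subseteq tT_1^{m+1}$, and Nakayama's lemma finishes the proof. Suppose that they do not. Then $s$ is finite, and the residues of the $\omega_{ij}$ in $\K$ define a nonzero symmetric form $\omega$ on $\n$. For $j>m$, reordering gives $T_1^j\subseteq t^sT_1^{j-2}+tT_1^j$, with $T_1^0=T_0$. So $T_1^j\subseteq t^sT_1^{j-2}$ by Nakayama's lemma. Thus the ideal $\mathfrak a$ of $A$ generated by $\bb$ satisfies
\begin{equation}\label{eq:powers}
\mathfrak a^j\subseteq t^{s(j-m)}A\qquad(j\geq m).
\end{equation}

Choose $y\in\n$ with $\omega(y,y)\neq0$. Lemma~\ref{lem:nounit} applies to $y$ with $H$ in the role of $G$. The component of $(y^\circ)^2=0$ in $\K\otimes\Cl_r\otimes T_1$ is $[y^\circ_+,y^\circ_-]$. Hence
$$[y^\circ,y^\circ_-]=2(y^\circ_-)^2.$$
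Write $(e_a)_-\equiv\sum_ip_{ai}\eta_i$ modulo $t(\Cl_r\otimes T_1)$, with $p_{ai}\in T_0$. Using \eqref{eq:omega} and $[T_0,T_i]\subseteq tT_i$, we find
$$2(y^\circ_-)^2=t^sw+tv,\qquad
w=\sum_{a,c,i,j}y_ay_c\otimes p_{ai}p_{cj}\omega_{ij},\qquad v\in\K\otimes\mathfrak a.$$
The image of $w$ in $\Cc$ is $\omega(y,y)$ plus an element of $\rr$. So $\tau(w)$ is a unit, by (a). By (b) and \eqref{eq:powers}, the $j$th power of $t^{1-s}\tau(w)^{-1}\tau(v)$ lies in $t^{j-sm}B_H$ for $j\geq m$. The geometric series now shows that $\tau([y^\circ,y^\circ_-])$ is invertible in $B_H[t^{-1}]$. This contradicts Lemma~\ref{lem:nounit}.
\end{proof}

\subsection{A ghost element and its consequences}

Let $\pi\colon Q\to Q/N$ be the projection. The element $\Gamma$ in the next proof is a form of the anticentral element constructed by Gorelik \cite{Gorelik} when $\Lambda^nH_1$ is a trivial $H_0$-module.

\begin{prop}\label{prop:ghost}
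The following assertions hold.
\begin{enumerate}[\rm(1)]
\item Every nonzero graded ideal of $Q$ contains $N^m$.
\item $N^m\cap U(H)\neq0$.
\item If $c\in\K$ is killed by $H_0$, there is an even $a\in A$ such that $\pi(a)$ is central and $\bar a\equiv c$ modulo $\rr$.
\end{enumerate}
\end{prop}

\begin{proof}
The subspace $Q'$ of elements of degree less than $n$ in the odd variables is a $D$-subbimodule of $Q$. This is because the corresponding subspace of $U(H)$ is a $U(H_0)$-subbimodule. Put $e=e_1\cdots e_n\in A$, and define $\lambda\colon Q\to D$ and $\alpha\colon D\to D$ by
$$a\equiv\lambda(a)e,\qquad ed\equiv\alpha(d)e\pmod{Q'}.$$
Then $\alpha$ is an automorphism, and $\lambda(dad')=d\lambda(a)\alpha(d')$ for $d,d'\in D$.

Take an orthogonal basis $f_1,\dots,f_n$ of $\K\otimes H_1$ with $f_1\cdots f_n=e_1\wedge\dots\wedge e_n$. Under the reduction of the pairing $(b,a)\mapsto\lambda(ba)$, the basis of $\Cc$ dual to the monomials $f_I$ consists of the complementary monomials, up to sign. Therefore the pairing is nondegenerate, both on $A$ and on $Q$.

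(1) For $0\leq j\leq m$, the ideal $N^{m-j}$ lies in the left orthogonal ${}^\perp(N^{j+1})$. Moreover $\overline{N^i}\supseteq\rr^i$ for all $i$, and $\dim\rr^{m-j}+\dim\rr^{j+1}=2^n$. Counting dimensions, we get
\begin{equation}\label{eq:perp}
\overline{N^j}=\rr^j,\qquad {}^\perp(N^{j+1})=N^{m-j}.
\end{equation}
Let $I$ be a nonzero graded ideal. The last nonzero term of $I,IN,IN^2,\dots$ lies in ${}^\perp N=N^m$. It equals $N^m$, since $\rr^m$ is a minimal graded ideal.

(2) We first make a remark. Suppose that a $k((t))$-algebra automorphism of $D$ preserves $\K[[t]]$, is the identity modulo $t$, and fixes $H_0$. Then it is the identity. Otherwise the lowest term of its difference from the identity would be a nonzero $k$-derivation of $\K$ killing $H_0$.

For $x\in H_0$, let $\delta(x)$ and $\chi(x)$ be the traces of $\ad x$ on $H_0$ and on $H_1$. The supertrace $\sigma=\delta-\chi$, extended by zero on $H_1$, vanishes on $[H,H]$. So $x\mapsto x+\sigma(x)$ defines an automorphism of $U(H)$, which corresponds under symmetrization to a translation. It extends to the automorphism $\exp(t^2\partial_\sigma)$ of $A$, where $\partial_\sigma$ is the directional derivative. Let $\rho$ be its composite with the $(n-1)$st power of the parity automorphism. By Proposition~\ref{prop:radical}, $\rho(N)=N$.

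Let $D_0\subseteq D$ be the division ring of fractions of $U(H_0)$, and take $z\in D_0$ as in Lemma~\ref{lem:modular}. For $x\in H_0\subseteq U(H)$ we have $z^{-1}\rho(x)z=x-\chi(x)=\alpha(x)$. By the remark,
\begin{equation}\label{eq:intertwine}
\rho(d)z=z\alpha(d)\qquad(d\in D).
\end{equation}

Given a right $D$-basis $(a_i)$ of $Q$, let $(b_i)$ be the left basis with $\lambda(b_ia_j)=\delta_{ij}$, and set
$$\Gamma=\Gamma_z=\sum_i\rho(a_i)\,z\,b_i.$$
Changing $(a_i)$ by a matrix $P$ changes $(b_i)$ by $\alpha(P)^{-1}$. So, by \eqref{eq:intertwine}, $\Gamma$ does not depend on the basis. Also, if $aa_j=\sum_ia_iP_{ij}$, then $b_ia=\sum_j\alpha(P_{ij})b_j$. This gives
\begin{equation}\label{eq:normal}
\rho(a)\Gamma=\Gamma a\qquad(a\in Q).
\end{equation}
We now compute $\Gamma$ in three different bases.

First take a basis adapted to the chain of the $N^j$. If $a_i\in N^j\setminus N^{j+1}$, then $b_i\in{}^\perp(N^{j+1})=N^{m-j}$. Hence $\Gamma\in N^m$.

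Next take homogeneous lifts $a_I\in A$ of the monomials $f_I$. We have
$$\bar a_I\bar b_I=(-1)^{|I|(n-1)}\,\bar b_I\bar a_I=(-1)^{|I|(n-1)}f_1\cdots f_n,$$
and $\rho$ cancels the sign. So $\Gamma$ is homogeneous and, if $z=t^vz_0$ with $z_0$ a unit of $\K[[t]]$, then
\begin{equation}\label{eq:leading}
t^{-v}\Gamma\in A,\qquad\overline{t^{-v}\Gamma}=2^n\bar z_0\,e_1\wedge\dots\wedge e_n\neq0.
\end{equation}

Finally, take the ordered monomials in the odd generators of $U(H)$. Their Gram matrix has entries in $t^{-n}U(H_0)$, so the dual basis lies in $t^nD_0U(H)$. Now $D_0U(H)$ is a ring. Indeed, it is a finite dimensional left $D_0$-space, on which right multiplication by a nonzero element of $U(H_0)$ is injective, hence bijective. Thus $t^{-n}\Gamma\in D_0U(H)$, and clearing a denominator proves (2).

(3) We may suppose that $c\neq0$. By \eqref{eq:ad}, $c$ commutes with $H_0$ in $D$. By the remark it is central in $D$. So $zc$ satisfies \eqref{eq:intertwine}, and $\Gamma_{zc}\in N^m$ satisfies \eqref{eq:normal} and the analogue of \eqref{eq:leading}.

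By \eqref{eq:perp} and \eqref{eq:leading}, $N^m=\Gamma Q$ and the right annihilator of $\Gamma$ is $N$. Hence $\Gamma_{zc}=\Gamma a$ for an even $a$, and \eqref{eq:normal} shows that $\pi(a)$ is central. Modulo $N$, we can write $a=t^ja'$ with $a'\in A$ and $\bar a'\notin\rr$. Comparing leading terms gives $j=0$ and $\bar a'\equiv c$ modulo $\rr$.
\end{proof}

\subsection{Stable nilpotent ideals}

We can now prove the main result of this section. Its first step adapts the Taylor expansion argument familiar from the theory of differentiably simple rings \cite{Block}.

\begin{theo}\label{theo:relative}
Let $H$ be an ideal of a finite dimensional Lie superalgebra $G$. Suppose that some nonzero $y=\sum y_a\otimes e_a\in K_H\otimes H_1$ satisfies $\sum y_a[e_a,b]=0$ for all $b\in G_1$. Then $U(H)$ has a nonzero graded nilpotent ideal stable under $\ad G$.
\end{theo}

\begin{proof}
The operators in \eqref{eq:ad}, divided by $t^2$ and by $t$ respectively, extend the adjoint action of $G$ on $U(H)$ to an action $b\mapsto\partial_b$ on $Q$ by superderivations. The even ones preserve $N$, since in characteristic zero derivations preserve the largest nilpotent ideal.

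For $j\geq0$, let $Q_j$ be the set of all $a\in Q$ such that
$$\partial_{c_1}\cdots\partial_{c_i}a\in N\qquad\text{for all } 0\leq i<j \text{ and } c_1,\dots,c_i\in G_1.$$
Each $Q_j$ is $G_0$-stable, and $Q_\infty=\bigcap Q_j$ is a $G$-stable graded ideal contained in $N$. If $Q_\infty\neq0$, then $Q_\infty\cap U(H)$ is the required ideal, by Proposition~\ref{prop:ghost}. We suppose that $Q_\infty=0$ and derive a contradiction.

\emph{Step 1: the structure of $Q$.} Let $Z$ be the even part of the center of $Q/N$. It is a field containing $k((t))$, complete for the $t$-adic valuation. For $b\in G_1$, the restriction $f_b\colon N\to Q/N$ of $\pi\partial_b$ is an odd bimodule map. Let $\mathcal F$ be the $Z$-span of the $f_b$, and choose a basis $f_{b_1},\dots,f_{b_p}$ of it. Since $Q/N$ is a graded simple bimodule whose ring of even endomorphisms is $Z$, the map $(f_{b_i})_i\colon N\to(Q/N)^p$ is onto. Therefore the homomorphism
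$$\Phi\colon Q\to\Lambda[\beta_1,\dots,\beta_p]\otimes Q/N,\qquad
a\mapsto\pi\big((1+\beta_1\partial_{b_1})\cdots(1+\beta_p\partial_{b_p})a\big),$$
where the $\beta_i$ are odd variables, is onto.

Clearly $\ker\Phi\subseteq Q_1$. Let $a\in\ker\Phi\cap Q_j$, with $j\geq1$. The expression $\pi(\partial_{c_1}\cdots\partial_{c_j}a)$ is alternating in $c_1,\dots,c_j\in G_1$. It equals $f_{c_1}(\partial_{c_2}\cdots\partial_{c_j}a)$, so it depends on each $c_i$ only through $f_{c_i}$, and it does so $Z$-linearly. It vanishes on increasing subsequences of $b_1,\dots,b_p$, because $\Phi(a)=0$. So it vanishes identically, and $a\in Q_{j+1}$.

Thus $\ker\Phi\subseteq Q_\infty=0$, and $\Phi$ is an isomorphism. Comparing indices of nilpotency of the radicals, we get $p=m$. Moreover, every element of $Z$ lifts to an even central element of $Q$.

\emph{Step 2: leading terms.} A nonzero $f\in\mathcal F$ is left $D$-linear. So, after multiplication by a power of $t$, it maps $N\cap A$ into $\pi(A)$ and induces a nonzero odd bimodule map $\bar f\colon\rr\to\Cc/\rr$. This map is determined by its restriction to $\n$, which takes even central values. We can thus regard $\bar f$ as a nonzero $\K$-linear form on $\n$. It commutes with the action of $H_0$, by \eqref{eq:ad}.

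We claim that these forms span $\n^*$. Choose $f_1,\dots,f_q\in\mathcal F$, so normalized, whose forms are a basis of the span. If $f$ is normalized and $\bar f=\sum c_i\bar f_i$, then the $c_i\in\K$ are killed by $H_0$. By Proposition~\ref{prop:ghost}(3), they lift to $\tilde c_i\in Z\cap\pi(A)$. Then $f-\sum\tilde c_if_i$ maps $N\cap A$ into $t\pi(A)$. Repeating this and using the completeness of $Z$, we see that $f_1,\dots,f_q$ span $\mathcal F$. So $q\geq m$, as claimed.

\emph{Step 3: the contradiction.} Since $y\in\n$, there is a normalized $f\in\mathcal F$ with $\bar f(y)\neq0$. By Step 1, $f$ is induced by an odd derivation $\partial=\sum\zeta_i\partial_{b_i}$, where the $\zeta_i$ are even central elements of $Q$.

For $i=1,\dots,r$ in turn, subtract from the current derivation $\partial$ the inner derivation defined by $\frac12\partial(\psi_i)\psi_i$. We arrive at an odd derivation
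$$\partial'=\sum\zeta_i\partial_{b_i}-[u,\cdot\,]\qquad(u\in Q\text{ odd})$$
that kills $\Cl_r$. It preserves $T[t^{-1}]$, so it maps $\Cl_r\otimes T_0$ into $N$. On $N$ we still have $\pi\partial'=f$. Hence $\pi\partial'(e_a)=f((e_a)_-)$ for each $a$, and
$$(1\otimes\partial')(y^\circ)=w+\nu,$$
where $\nu\in\K\otimes N$ and $w\in\K\otimes A$ has image $\bar f(y)$ in $\Cc$. By (a) and (b), $\tau(w+\nu)$ is invertible in $B_H[t^{-1}]$.

On the other hand, put $h=t^{-1}\sum\tau(\zeta_i)b_i-\tau(u)\in B_G[t^{-1}]$. As the $\zeta_i$ are central in $Q$, formula \eqref{eq:ad} gives $[h,\tau(y^\circ)]=\tau(w+\nu)$. This contradicts Lemma~\ref{lem:nounit}.
\end{proof}

\begin{coro}\label{coro:nilpotent}
Let $L$ be a Lie superalgebra such that $L_1$ has a singular finite dimensional $L_0$-submodule. Then $U(L)$ has a nonzero nilpotent ideal.
\end{coro}

\begin{proof}
Let $M$ be such a submodule. Replace it by the support of $R\cap(K\otimes M)$. By Lemma~\ref{lem:form}, $M$ is still a singular submodule, and $[M,L_1]$ is finite dimensional. So the centralizer $C$ of $M$ in $L_1$ is a submodule of finite codimension.

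The subalgebra $L_0\oplus C$ stabilizes $M$, and $U(L)$ is a finitely generated right $U(L_0\oplus C)$-module. Hence the ideal $H$ of $L$ generated by $M$ is finite dimensional. The linear equations that define $R\cap(K\otimes M)$ have coefficients in $H_0$, so they have a nonzero solution $y\in K_H\otimes M$.

Let $G$ be the semidirect product of $H$ and the image of $L$ in the superalgebra of derivations of $H$. Theorem~\ref{theo:relative} gives a nonzero graded nilpotent ideal $I$ of $U(H)$ stable under $\ad L$. Then $IU(L)=U(L)I$ is a nonzero nilpotent ideal.
\end{proof}

\section{The case of no finite dimensional singular submodule}\label{sec:infinite}

In this section, $L_1$ is singular, but none of its finite dimensional $L_0$-submodules is. We first show that this forces a subalgebra of finite codimension to have a large, almost abelian ideal.

\begin{lem}\label{lem:structure}
There exist an $L_0$-submodule $C$ of finite codimension in $L_1$ and an ideal $I$ of the subalgebra $L_0\oplus C$ with the following properties.
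\begin{enumerate}[\rm(1)]
\item $I\subseteq[C,C]+C$.
\item $Z=[I,I]$ is a finite dimensional subspace of $L_0$, and $[Z,C]=0$.
\item $R\cap(K\otimes I_1)$ is infinite dimensional over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the support of a nonzero element of $R$, and let $W$ be the $L_0$-module it generates. The space $R\cap(K\otimes W)$ is infinite dimensional. Otherwise its support would be a singular finite dimensional submodule, by Lemma~\ref{lem:form}(3).

The odd elements $e$ with $\dim[e,L_1]<\infty$ form a submodule, which contains $W$ by Lemma~\ref{lem:form}(2). So each element of $W$ has a centralizer of finite codimension in $L_1$. Corollary~\ref{coro:translate}, applied to the bracket $W\otimes W\to L_0$, shows that $Z'=[W,W]$ is finite dimensional. The centralizer $C$ of $Z'$ in $L_1$ is therefore a submodule of finite codimension.

Put $W_j=\sum_{i\leq j}(\ad C)^iW$. We claim that $C$ can be replaced by a submodule of finite codimension in such a way that $[W,W_j]\subseteq Z'$ for all $j$. Suppose that $j\geq1$ and $[W,W_{j-1}]\subseteq Z'$. For $e,e'\in W$, consider
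$$\Phi_j(e\otimes e')\colon C^j\to L/Z',\qquad
(b_1,\dots,b_j)\mapsto[e',(\ad b_1)\cdots(\ad b_j)e]+Z'.$$
This map is alternating, because $W_{j-2}$ is $L_0$-stable. It vanishes if $b_j$ centralizes $e$, hence if any $b_i$ does. It also vanishes if $b_1$ centralizes $e'$. Indeed, the bracket then equals $\pm[b_1,[e',w]]$ with $w\in W_{j-1}$, and $[C,Z']=0$.

Thus $\Phi_j$ is a homomorphism from $W\otimes W$ to $C^*\otimes\Hom(C^{\otimes(j-1)},L/Z')$. It satisfies the hypothesis of Corollary~\ref{coro:translate}, with $P'\subseteq C^*$ the annihilator of the centralizer of $M$. Replacing $C$ by the annihilator of the resulting submodule $P''$, we get $\Phi_j=0$, that is, $[W,W_j]\subseteq Z'$.

If $j$ exceeds the codimension in $L_1$ of the centralizer of $M$, then $\Phi_j(M\otimes W)=0$ by alternation. So $\Phi_j=0$ and no replacement is needed. Hence finitely many replacements suffice, and the claim is proved.

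Since $[C,Z']=0$, the Jacobi identity now gives $[W_i,W_j]\subseteq Z'$ for all $i,j$. Let $I$ be the ideal of $L_0\oplus C$ generated by $W\cap C$. It lies in $\bigcup W_j$, which proves (2). It also lies in the ideal $[C,C]+C$, which is (1). Finally, (3) holds because $W\cap C$ has finite codimension in $W$.
\end{proof}

Let $\mathcal U_j$ be the span in $U(L)$ of the products of homogeneous elements of $L$ with at most $j$ odd factors. It is spanned by the PBW monomials with at most $j$ odd factors, for any ordered homogeneous basis.

\begin{lem}\label{lem:fewodd}
If $V$ is a finite subset of $U(L)$, then $V^j\subseteq\mathcal U_{j-1}$ for all large $j$.
\end{lem}

\begin{proof}
The elements of $V$ are polynomials of degree at most $d$, for some $d\geq1$, in a finite set of homogeneous elements of $L$. Filter the subalgebra generated by this set by length of brackets, and choose a homogeneous basis adapted to the filtration. Only finitely many basis elements, say $a$, have length at most $2d$. An element of $V^j$ is a combination of PBW monomials of total length at most $dj$. The odd factors of such a monomial are distinct, so there are at most $a+j/2$ of them.
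\end{proof}

\begin{theo}\label{theo:locnilp}
Let $L$ be a Lie superalgebra such that $L_1$ is singular but has no singular finite dimensional $L_0$-submodule. Then $U(L)$ has a nonzero locally nilpotent ideal.
\end{theo}

\begin{proof}
Take $C$, $I$ and $Z$ as in Lemma~\ref{lem:structure}, and put $L'=L_0\oplus C$ and $c=\dim L_1/C$. The space $Z$ is central in $I$. From $Z\subseteq[C,C]$ we get $[Z,L_1]\subseteq C$, and so $[Z,[Z,L]]=0$.

It follows that $\ad s$ is locally nilpotent on $U(L)$ for each $s\in S(Z)$. Hence $S(Z)\setminus\{0\}$ is an Ore set of regular elements. Let $\widetilde U$ be the localization of $U(L)$ at this set, and let $F\subseteq\widetilde U$ be the field of fractions of $S(Z)$.

The subspace $\widetilde I=F+FI$ of $\widetilde U$ is a Lie superalgebra over $F$ whose bracket takes values in $F$. Let $\z=\z_0\oplus\z_1$ be its center. It is stable under $\ad L'$, and $C$ acts on it $F$-linearly. Its odd part is the radical of the form on $F\otimes I_1$. Therefore
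\begin{equation}\label{eq:RinZ}
R\cap(K\otimes I_1)\subseteq K\otimes_F\z_1.
\end{equation}
By the PBW Theorem, $\z$ generates a supercommutative algebra $\mathcal S=F[\z_0]\otimes_F\Lambda\z_1$. Here $F[\z_0]$ is a polynomial algebra on a basis of a complement of $F$ in $\z_0$. We can identify it with the subalgebra of $K$ generated by $\z_0\subseteq F+FI_0$.

Define
$$J=\{v\in U(L)\mid v\widetilde U\subseteq\widetilde U\z_1\}.$$
This is an ideal of $U(L)$. We show that it is locally nilpotent and nonzero.

\emph{Step 1: $J$ is locally nilpotent.} By induction, $J^j\subseteq\widetilde U\z_1^j$. The ring $\widetilde U$ has a right $F$-basis of PBW monomials, formed from a homogeneous $k$-basis of a complement of $I$ in $L$, followed by a homogeneous $F$-basis of a complement of $F$ in $\widetilde I$. Let the latter end with a basis of $\z_1$. Then $\widetilde U\z_1^j$ is spanned by monomials with at least $j$ odd factors, while $\mathcal U_{j-1}$ lies in the span of those with fewer. Hence $J^j\cap\mathcal U_{j-1}=0$, and Lemma~\ref{lem:fewodd} applies.

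\emph{Step 2: a commutation rule.} Give weight $0$ to $F$ and $L_0$, weight $1$ to $C$, and weight $3$ to $L_1$. Let $E_j$ be the span in $\widetilde U$ of the products of total weight at most $j$, with $E_{-1}=0$. Since $[L_1,Z]\subseteq C$ commutes with $Z$, we have $[L_1,F]\subseteq FC$. Thus
$$[F,\z_1]=0,\qquad[L_0,\z_1]\subseteq\z_1,\qquad[C,\z_1]\subseteq E_0,\qquad[L_1,\z_1]\subseteq E_2.$$
Moving an element of $\z_1$ to the right through a product, we find $\z_1E_j\subseteq\widetilde U\z_1+E_{j-1}$. So, with $q=3c+1$,
\begin{equation}\label{eq:commute}
\z_1^qE_{3c}\subseteq\widetilde U\z_1.
\end{equation}

\emph{Step 3: a nonzero element of $J$.} By \eqref{eq:RinZ} and Lemma~\ref{lem:structure}(3), there are $F$-linearly independent $v_1,\dots,v_p\in\z_1\cap U(L)$ whose $K$-span contains $q$ linearly independent elements of $R$. The matrix $([b,v_i])$, with rows indexed by $b\in C$, has entries in $\z_0$ and rank at most $p-q$ over $K$. So its minors of size $p-q+1$ vanish in $F[\z_0]$.

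Put $v=v_1\cdots v_p\neq0$. We claim that
\begin{equation}\label{eq:orbit}
(\ad U(L'))\,v\subseteq\mathcal S\z_1^q.
\end{equation}
The right hand side is $L_0$-stable and $U(L')=U(L_0)\operatorname{sym}(\Lambda C)$. So it is enough to consider the action of $\operatorname{sym}(\Lambda C)$.

Take $b_1,\dots,b_l\in C$ and odd variables $\beta_1,\dots,\beta_l$. Then $\partial=\sum\beta_j\ad b_j$ is an even nilpotent derivation of $\Lambda[\beta]\otimes\mathcal S$. Up to nonzero scalars, the coefficients of the automorphism $e^\partial$ are the antisymmetrized products of the $\ad b_j$. We have
$$e^\partial v_i=(\cosh\partial)v_i+\sum_j\beta_j\,\Psi([b_j,v_i]),\qquad\Psi=\frac{\sinh\partial}{\partial}.$$
The first summand lies in $\Lambda[\beta]\otimes\z_1$. The map $\Psi\colon\z_0\to\Lambda[\beta]_0\otimes\z_0$ is $F$-linear and fixes $1$. It therefore extends to a homomorphism of commutative $F$-algebras defined on $F[\z_0]$.

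It follows that the product of the second summands, over any $p-q+1$ distinct indices $i$, is a combination of images under $\Psi$ of minors of size $p-q+1$. So this product is zero. Hence every nonzero term in the expansion of $e^\partial v=\prod e^\partial v_i$ contains at least $q$ first summands. This proves \eqref{eq:orbit}.

By \eqref{eq:orbit}, $vU(L')\subseteq\widetilde U\z_1^q$. By the PBW Theorem, $U(L)\subseteq U(L')E_{3c}$. Now \eqref{eq:commute} gives $vU(L)\subseteq\widetilde U\z_1$. Since $\widetilde U=U(L)F$ and $\z_1F=\z_1$, we conclude that $v\in J$.
\end{proof}

\section{The two criteria}\label{sec:criteria}

\begin{theo}\label{theo:semiprimitive}
Let $L$ be a Lie superalgebra over a field of characteristic zero. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $U(L)$ is semiprimitive.
\item $U(L)$ has no nonzero locally nilpotent ideal.
\item $L_1$ is not singular.
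\end{enumerate}
\end{theo}

\begin{proof}
Clearly (1) implies (2). By Corollary~\ref{coro:nilpotent} and Theorem~\ref{theo:locnilp}, (2) implies (3).

Assume (3), so that $R=0$. If $L_0=0$, then $L=0$ and there is nothing to prove. Otherwise, suppose that the Jacobson radical is nonzero. By Lemma~\ref{lem:form}(1), it contains an element $u$ whose leading term is a nonzero element of $S(L_0)$. After multiplication by a nonzero element of $L_0$, this leading term has positive degree. It is not a zero divisor in $\gr U(L)$. So $(1-u)u'$ has positive degree for every $u'\neq0$, and $1-u$ is not invertible. This is a contradiction.
\end{proof}

\begin{theo}\label{theo:prime}
Let $L$ be a Lie superalgebra over a field of characteristic zero. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $U(L)$ is prime.
\item $U(L)$ is semiprime.
\item No finite dimensional $L_0$-submodule of $L_1$ is singular.
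\end{enumerate}
\end{theo}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Corollary~\ref{coro:nilpotent}. For the last implication we give a direct form of the $\Delta$-argument of \cite{BP,WilsonDelta}.

Suppose that two nonzero ideals of $U(L)$ have product zero. By Lemma~\ref{lem:form}(1), there are nonzero $\omega,\omega'\in\Lambda R$ such that $(u\cdot\omega)\omega'=0$ for all $u\in U(L_0)$. Choose $K$-linearly independent $y_1,\dots,y_p\in R$ whose exterior algebra contains $\omega$ and $\omega'$.

The rule $\gamma(a)(u)=u\cdot a$ defines an injective ring homomorphism from $\Cl(L)$ to the convolution algebra $\Hom_k(U(L_0),\Cl(L))$. It maps $K$ into $O_K$, and on $L_1$ it agrees with the map $\gamma$ of Lemma~\ref{lem:translate}. Identify each $a\in\Cl(L)$ with the map sending $1$ to $a$ and the augmentation ideal to $0$. Then $\gamma(\omega)\omega'=0$.

The elements $\gamma(y_1),\dots,\gamma(y_p),y_1,\dots,y_p$ are linearly dependent over the domain $O_K$. For otherwise some $K$-linear map $R\to K^{2p}$ would send them to a basis of $\operatorname{Frac}(O_K)^{2p}$. The images of $\gamma(\omega)$ and $\omega'$ would then be nonzero elements of the exterior algebras on the two halves of this basis, and their product would not vanish. So we have a relation
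$$\sum f_i\gamma(y_i)=\sum f_i'y_i,$$
with $f_i,f_i'\in O_K$ and the $f_i$ not all zero.

Write $y_i=\sum_ay_{ia}\otimes e_a$ with $e_a\in L_1$. By Lemma~\ref{lem:translate}, the nonzero element $\sum_{i,a}f_i\gamma(y_{ia})\otimes e_a$ lies in $O_K\otimes L_1^{\rm fin}$. Thus the $K$-subspaces $R$ and $K\otimes L_1^{\rm fin}$ have nonzero intersection after extension of scalars along $\gamma\colon K\to\operatorname{Frac}(O_K)$. So they already have nonzero intersection, and (3) fails.
\end{proof}

\section{Further comments}\label{sec:comments}

Theorems~\ref{theo:semiprimitive} and~\ref{theo:prime} show that a semiprimitive enveloping algebra is always prime. The converse fails already for two generators. Let $L_0=kx$, and let $L_1$ have basis $v_0,v_1,\dots$, with $[x,v_i]=v_{i+1}$ and $[L_1,L_1]=0$. Every nonzero subspace of $L_1$ is singular, but $L_1$ has no nonzero finite dimensional submodule. Hence $U(L)$ is prime and not semiprimitive.

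If $L_1$ is finite dimensional, condition (3) of either theorem says that $\det([e_i,e_j])\neq0$. So Bell's condition is then necessary as well as sufficient. For instance, by the computation in \cite{WPW}, $U(W(n))$ is not semiprime for odd $n\geq5$.

Passing to infinite dimension can also remove the radical. Let $H$ be a Lie superalgebra in which no nonzero odd element centralizes $H_1$, and let $L=H\otimes k[s]$ be its current algebra. Then $[e,L_1]$ is infinite dimensional for every nonzero $e\in L_1$. By Lemma~\ref{lem:form}(2), $U(L)$ is semiprimitive, whether or not $U(H)$ is semiprime.

We have decided when the Jacobson radical of $U(L)$ vanishes, but we have not computed it when it does not. In particular, we do not know whether it is always locally nilpotent. Our proofs use characteristic zero in an essential way, through symmetrization and the exponential, and we make no claim about positive characteristic.

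\end{document}
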